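\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A short solution of the CMV bispectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gr\"unbaum and Vel\'azquez proved that a differential operator of positive order can act on the orthonormal Laurent polynomials of a measure on the unit circle by a tridiagonal matrix, even allowing finitely many exceptional entries, only if the measure is the Lebesgue measure. In particular, the Bochner problem for these Laurent polynomials has no other solution. We give a short, self-contained proof of the full theorem. An elementary remark on degrees, applied to the operator and then to its adjoint, shows that both are diagonal on the powers of $z$. This forces the moments of nonzero index to vanish.
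\end{abstract}

{\footnotesize
\noindent{\it Mathematics Subject Classification}: 42C05, 47B36.
}

\section{Introduction}\label{sec:intro}

Orthogonal polynomials on the real line are formal eigenvectors of a Jacobi matrix. Asking that they also be eigenfunctions of a differential operator is an early instance of what Duistermaat and Gr\"unbaum \cite{DG} called the bispectral problem. Bochner \cite{B} treated operators of order two, and Krall \cite{K} raised the question for higher orders. A solution for arbitrary order is given in a recent preprint of Castillo and Shapiro \cite{CS}.

On the unit circle the corresponding objects are the orthonormal Laurent polynomials (OLP) $x_n$ and the CMV matrices \cite{CMV,Si,W}. Here Gr\"unbaum and Vel\'azquez \cite{GV} found that only the Lebesgue measure is bispectral, whatever the order of the differential operator $D$. Their theorem needs much less than an eigenvalue equation: it suffices that $Dx_n$ be a combination of $x_{n-1}$, $x_n$ and $x_{n+1}$ for large $n$. Later work has found nontrivial examples by changing the question, either admitting reflections in the operator \cite{VZ} or letting the differential equation vary with the degree \cite{BM}. Both papers quote the theorem from \cite{GV}, and we know of no other proof of it.

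The proof in \cite{GV} works with the matrix of $D$ in the basis of OLP. A description of the generalized eigenvectors of a CMV matrix turns the problem into ad-conditions. These are recast in Hermitian form and factorized, and are then solved by a descending and an ascending induction, each resting on explicit calculations with the Verblunsky coefficients.

We work instead with the powers of $z$. The coefficients of $z^{-k}Dz^k$ are polynomials in $k$, and the order in which the powers enter the OLP forces $Dz^k=p(k)z^k$. The adjoint of $D$ is diagonal for the same reason. Comparing the two operators gives
\[
 \bigl(p(k+j)-p(k)\bigr)\int z^j\,d\mu=0,\qquad j,k\in\Z,
\]
and the theorem follows because a nonconstant polynomial is not periodic. Neither the recurrence relation nor the Verblunsky coefficients take part in this argument.

Both ingredients have precedents. Reading degree bounds off the action on monomials is a standard first step in the Bochner--Krall problem on the real line. See for instance \cite[Lemma~3.1]{CS}, where it is combined with transposition to show that the operator is symmetric. Invariance under adjoints is already used in \cite[Proposition~2.3]{GV}, at the level of the ad-conditions, and is central to the work of Casper and Yakimov on the matrix Bochner problem \cite[Section~3]{CY}. What we add is the observation that on the circle the degree bound acts at both ends of a Laurent polynomial, so that these two ideas alone settle the problem. No result of the papers just mentioned is assumed.

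Section~\ref{sec:symbol} fixes the notation and proves the only lemma we need. Section~\ref{sec:main} proves the theorem, which is \cite[Theorem~6.5]{GV}. Section~\ref{sec:ad} deduces its matrix form, \cite[Theorem~6.4]{GV}, and Section~\ref{sec:concl} comments on the hypotheses. Statements of \cite{GV} are numbered as in the arXiv version.

\section{Differential operators and the CMV ordering}\label{sec:symbol}

Let $\mu$ be a probability measure with infinite support on the unit circle $\T$. Then $\ip{f}{g}=\int f\,\overline g\,d\mu$ is an inner product on the space $\C[z,z^{-1}]$ of Laurent polynomials, and $\ip{zf}{zg}=\ip{f}{g}$. The moments of $\mu$ are
\[
 c_j=\ip{z^j}{1}=\ip{z^{j+k}}{z^k},\qquad j,k\in\Z.
\]
We have $c_0=1$. Since Laurent polynomials are dense in $C(\T)$, the measure $\mu$ is the normalized Lebesgue measure if and only if $c_j=0$ for all $j\ne0$.

The OLP $x_0,x_1,\dots$ are obtained by orthonormalizing $1,z^{-1},z,z^{-2},z^2,\dots$. Thus the spaces $V_n=\spn\{x_0,\dots,x_n\}$ are
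\begin{equation}\label{eq:V}
 V_{2m-1}=\spn\{z^{-m},\dots,z^{m-1}\},\qquad
 V_{2m}=\spn\{z^{-m},\dots,z^{m}\}.
\end{equation}
We write $\bs x$ for the column vector $(x_0,x_1,\dots)^t$. The matrix of a linear operator $T$ in $\C[z,z^{-1}]$ is the matrix $\Omega$ with $T\bs x=\Omega\bs x$, that is, $\Omega_{n,m}=\ip{Tx_n}{x_m}$. As in \cite{GV}, $\Omega$ is called \emph{almost tridiagonal} if it has only finitely many nonzero entries with $|n-m|>1$.

\begin{defn}
The \emph{symbol} of a linear operator $T$ in $\C[z,z^{-1}]$ is the sequence of Laurent polynomials
\[
 \sigma_T(k)=z^{-k}\,Tz^k,\qquad k\in\Z.
\]
The symbol is \emph{polynomial} if there are $g_0,\dots,g_r\in\C[z,z^{-1}]$ such that $\sigma_T(k)=\sum_{i=0}^r g_i(z)k^i$ for all $k\in\Z$.
\end{defn}

Let $D=\sum_{i=0}^r D_i(z)\,d^i/dz^i$ be a differential operator of order $r$ which maps $\C[z,z^{-1}]$ into itself. Its values on $1,z,\dots,z^r$ show in turn that $D_0,\dots,D_r$ are Laurent polynomials. Hence its symbol
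\[
 \sigma_D(k)=\sum_{i=0}^r z^{-i}D_i(z)\,k(k-1)\cdots(k-i+1)
\]
is polynomial, of degree $r$ in $k$. Conversely, the operator with symbol $\sum_i g_ik^i$ is the differential operator $\sum_i g_i\,(z\,d/dz)^i$.

\begin{lem}\label{lem:diag}
If $T$ has a polynomial symbol and an almost tridiagonal matrix, then $\sigma_T(k)$ does not depend on $z$. In other words, there is a polynomial $p$ such that $Tz^k=p(k)z^k$ for all $k\in\Z$.
\end{lem}

\begin{proof}
Once $n$ exceeds the indices of all the exceptional entries of the matrix, $TV_n\subset V_{n+1}$. So, by \eqref{eq:V}, for large $m$
\[
 Tz^m\in V_{2m+1}\ \text{ has no power above } z^m,\qquad
 Tz^{-m}\in V_{2m}\ \text{ has no power below } z^{-m}.
\]
The coefficient of $z^j$ in $\sigma_T(k)$ therefore vanishes for all large positive $k$ if $j>0$, and for all large negative $k$ if $j<0$. Being a polynomial in $k$, it is identically zero for every $j\ne0$.
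\end{proof}

\section{The general CMV bispectral problem}\label{sec:main}

The theorem of Gr\"unbaum and Vel\'azquez follows from two applications of the lemma. We include in the statement the form of the operator, which the proof also provides.

\begin{thm}\label{thm:main}
Let $x_n$ be the OLP of $\mu$, and let $D\colon\C[z,z^{-1}]\to\C[z,z^{-1}]$ be a linear differential operator of order $r$ such that, for some $n_0$,
\begin{equation}\label{eq:tri}
 Dx_n\in\spn\{x_{n-1},x_n,x_{n+1}\},\qquad n\ge n_0.
\end{equation}
Then $D=p(z\,d/dz)$ for a polynomial $p$ of degree $r$. If $r\ge1$, then $\mu$ is the Lebesgue measure.
\end{thm}

\begin{proof}
Each row of the matrix $\Omega$ of $D$ has finitely many nonzero entries, so \eqref{eq:tri} makes $\Omega$ almost tridiagonal. Lemma~\ref{lem:diag} gives $Dz^k=p(k)z^k$, where $p=\sigma_D$ has degree $r$. This is the first assertion.

The conjugate transpose $\Omega^\dagger$ is almost tridiagonal too. Hence $D^\dagger\bs x=\Omega^\dagger\bs x$ defines an operator in $\C[z,z^{-1}]$, and $\ip{Df}{g}=\ip{f}{D^\dagger g}$ by orthonormality of the $x_n$. Its symbol $h_k=z^{-k}D^\dagger z^k$ satisfies
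\begin{equation}\label{eq:key}
 \ip{z^j}{h_k}=\ip{z^{j+k}}{D^\dagger z^k}=\ip{Dz^{j+k}}{z^k}=p(j+k)\,c_j,
 \qquad j,k\in\Z.
\end{equation}
Let $\ell_0,\dots,\ell_r$ be the Lagrange interpolation polynomials for the nodes $0,\dots,r$. They are real, and $p(j+k)=\sum_i\ell_i(k)\,p(j+i)$. By \eqref{eq:key}, the Laurent polynomial $h_k-\sum_i\ell_i(k)h_i$ is orthogonal to every $z^j$, and so it is zero. Thus $D^\dagger$ has a polynomial symbol.

By Lemma~\ref{lem:diag} again, each $h_k$ is a constant, and \eqref{eq:key} reads $\overline{h_k}\,c_j=p(j+k)\,c_j$. The case $j=0$ gives $\overline{h_k}=p(k)$. Therefore
\[
 \bigl(p(k+j)-p(k)\bigr)\,c_j=0,\qquad j,k\in\Z.
\]
If $r\ge1$, no $j\neq0$ is a period of $p$. Hence $c_j=0$ for all $j\ne0$, and $\mu$ is the Lebesgue measure.
\end{proof}

For the Lebesgue measure $x_{2m-1}=z^{-m}$ and $x_{2m}=z^m$, and these are eigenfunctions of every $p(z\,d/dz)$. We thus recover the solution of the CMV bispectral problem \cite[Corollary~6.6]{GV}, together with the list of operators noted in \cite[Section~8]{VZ}.

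\begin{cor}
All but finitely many of the OLP of $\mu$ are eigenfunctions of a common differential operator $D\colon\C[z,z^{-1}]\to\C[z,z^{-1}]$ of positive order if and only if $\mu$ is the Lebesgue measure. The possible operators $D$ are then the nonconstant polynomials in $z\,d/dz$.
\end{cor}

The same results hold for the OLP obtained from the ordering $1,z,z^{-1},\dots$. One only has to exchange $z^m$ with $z^{-m}$, and ``above'' with ``below'', in the proof of Lemma~\ref{lem:diag}.

\section{The CMV ad-conditions: finite differences}\label{sec:ad}

The theorem is also stated in \cite{GV} in terms of matrices, and symbols give a direct passage to that form. The CMV matrix $\mathcal C$ of $\mu$ is the five-diagonal matrix of multiplication by $z$, so that $z\bs x=\mathcal C\bs x$. Its Verblunsky coefficients all vanish exactly when $\mu$ is the Lebesgue measure \cite{Si}. For a band matrix $\Omega$ put $(\ad\mathcal C)\Omega=\mathcal C\Omega-\Omega\mathcal C$.

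\begin{thm}\label{thm:matrix}
Let $\mathcal C$ be the CMV matrix of a measure other than the Lebesgue measure. If $\Omega$ is almost tridiagonal and $(\ad\mathcal C)^n\Omega=0$ for some $n\ge1$, then $\Omega$ is a multiple of the identity.
\end{thm}

\begin{proof}
If an operator $T$ has a band matrix $A$, then $T(z\bs x)=\mathcal CA\bs x$ and $zT\bs x=A\mathcal C\bs x$. So $(\ad\mathcal C)A$ is the matrix of $f\mapsto T(zf)-zTf$, whose symbol is
\[
 z\,\Delta\sigma_T(k),\qquad \Delta\sigma(k):=\sigma(k+1)-\sigma(k).
\]
Now let $T$ be the operator with matrix $\Omega$. Iterating, the hypothesis becomes $\Delta^n\sigma_T=0$ on $\Z$. Hence $\sigma_T(k)=\sum_{i<n}\binom ki\Delta^i\sigma_T(0)$ is polynomial, and $T$ is a differential operator satisfying \eqref{eq:tri}. By Theorem~\ref{thm:main}, $T=p(z\,d/dz)$ with $p$ constant.
\end{proof}

In \cite[Theorem~6.4]{GV} the hypothesis is written $(\ad_n\mathcal C)\Omega=0$. This is the same condition, since $(\ad_n\mathcal C)\Omega$ is defined as $(\ad\mathcal C)^n\Omega$ multiplied on both sides by unitary band matrices.

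\section{Conclusions and outlook}\label{sec:concl}

The rigidity of the CMV bispectral problem has two sources. Consecutive steps of the CMV ordering extend a Laurent polynomial at opposite ends, and the inner product is nondegenerate and invariant under multiplication by $z$. Positivity plays no role, which bears on one of the directions proposed in \cite[Section~7]{GV}.

\begin{rem}
Let $(c_j)_{j\in\Z}$ be complex numbers with $c_0=1$ and $\det(c_{j-k})_{j,k=0}^n\ne0$ for all $n$. The sesquilinear form $\ip{z^j}{z^k}=c_{j-k}$ need not be Hermitian, but it is nondegenerate on every $V_n$. Hence there are $x_n,y_n\in V_n\setminus V_{n-1}$ with $\ip{x_n}{y_m}=\delta_{n,m}$. Suppose that $D\bs x=\Omega\bs x$, where $D$ has positive order and satisfies \eqref{eq:tri}, and define the adjoint by $D^\dagger\bs y=\Omega^\dagger\bs y$. Lemma~\ref{lem:diag} holds in both bases, so the proof of Theorem~\ref{thm:main} applies unchanged and gives $c_j=0$ for $j\ne0$.
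\end{rem}

The band in \eqref{eq:tri}, on the other hand, cannot be widened on either side. A well-known semiclassical weight, the modified Bessel weight (see \cite{IW}), shows this.

\begin{ex}
Let $\mu$ have density proportional to $e^{z+1/z}$, and let $E=z\,d/dz$. Integration by parts on $\T$ gives $E^\dagger=E+z-z^{-1}$. Since $EV_n\subset V_n$ and $E^\dagger V_n\subset V_{n+2}$, we get for $n\ge2$
\[
 Ex_n\in\spn\{x_{n-2},x_{n-1},x_n\},\qquad
 E^\dagger x_n\in\spn\{x_n,x_{n+1},x_{n+2}\}.
\]
\end{ex}

Nontrivial bispectral examples must therefore be sought by relaxing some other assumption. The operators with reflections in \cite{VZ} escape Lemma~\ref{lem:diag} because their symbols are not polynomial. It would be interesting to know whether a similar degree argument can classify the bispectral measures in that setting.

\begin{thebibliography}{99}

\bibitem{B} S.~Bochner, \"Uber Sturm-Liouvillesche Polynomsysteme, Math. Z. 29 (1929), 730--736.

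\bibitem{BM} J.~A.~Borrego-Morell, The classification of orthogonal polynomials on the unit circle satisfying a linear second-order differential equation with varying polynomial coefficients, arXiv:2611.37189.

\bibitem{CMV} M.~J.~Cantero, L.~Moral, L.~Vel\'azquez, Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle, Linear Algebra Appl. 362 (2003), 29--56.

\bibitem{CY} W.~R.~Casper, M.~Yakimov, The matrix Bochner problem, Amer. J. Math. 144 (2022), 1009--1065; arXiv:1803.04405.

\bibitem{CS} K.~Castillo, B.~Shapiro, The solution of the Bochner--Krall problem, arXiv:2611.11742.

\bibitem{DG} J.~J.~Duistermaat, F.~A.~Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{GV} F.~A.~Gr\"unbaum, L.~Vel\'azquez, The CMV bispectral problem, Int. Math. Res. Not. 2017, no.~19, 5833--5860; arXiv:1607.01962.

\bibitem{IW} M.~E.~H.~Ismail, N.~S.~Witte, Discriminants and functional equations for polynomials orthogonal on the unit circle, J. Approx. Theory 110 (2001), 200--228.

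\bibitem{K} H.~L.~Krall, Certain differential equations for Tchebycheff polynomials, Duke Math. J. 4 (1938), 705--718.

\bibitem{Si} B.~Simon, Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory, AMS Colloquium Publications 54, Providence, RI, 2005.

\bibitem{VZ} L.~Vinet, A.~Zhedanov, The CMV bispectrality of the Jacobi polynomials on the unit circle, arXiv:2412.11031.

\bibitem{W} D.~S.~Watkins, Some perspectives on the eigenvalue problem, SIAM Rev. 35 (1993), 430--471.

\end{thebibliography}

\end{document}
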